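\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools,bm}
\usepackage{microtype}
\usepackage{hyperref}
\usepackage[numbers,sort&compress]{natbib}

\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\IF}{\mathrm{IF}}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bI}{\mathbf I}
\newcommand{\bh}{\mathbf h}
\newcommand{\bPhi}{\mathbf\Phi}
\newcommand{\bPsi}{\mathbf\Psi}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator*{\Stat}{Stat}
\newcommand{\stm}[1]{\par\medskip\noindent\textbf{#1}:}
\newcommand{\prf}{\par\medskip\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\par\medskip}

\title{\textbf{A Global Composition Law for Schwinger-Keldysh Effective Actions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Opening a quantum system changes its connected generating functional by $W_\IF=W_\cO-W_\cC$. Comelli has shown that, if the Legendre maps of all three functionals are locally invertible, the open effective action is a stationary value of $\Gamma_\cC[\Psi]+\Gamma_\IF[\Phi-\Psi]$. The choice among stationary points was left open. We remove both the hypothesis and the ambiguity for finitely many coordinates in a confining polynomial potential, coupled to anharmonic, Gaussian or spin environments. Without any expansion in the couplings, we prove that
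\[
\Gamma_\cO[\Phi]=\Stat_{\Psi,\,J}\big\{\Gamma_\cC[\Psi]+W_\IF[J]-J\cdot(\Phi-\Psi)\big\}
\]
is an identity of holomorphic functionals around \emph{every} physical background, on \emph{every} finite time interval. At each such background there is exactly one stationary point, even among complex configurations that differ on the two contour branches. It is nondegenerate, and an explicit iteration converges to it at a factorial rate. The earlier formula cannot have this generality. For a quartic oscillator in a harmonic bath, we prove that the Legendre map of $W_\IF$ is not locally injective on short time intervals, for all nonzero values of the couplings.
\end{abstract}

\tableofcontents

\section{Introduction}

Real-time expectation values in a given initial state are generated by a functional of two sources, one on each branch of the Schwinger-Keldysh (SK) contour \cite{Schwinger,Keldysh}. When only some coordinates are observed, the others act as an environment, whose effect is summarized by the Feynman--Vernon influence action \cite{FV,CL}. The Legendre transform of the connected generating functional $W[J]$ is the effective action $\Gamma[\Phi]$. It yields a causal equation for the mean field and the one-particle irreducible (1PI) vertices \cite{Jordan,CalzettaHu}.

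Comelli \cite{Comelli} recently asked how $\Gamma$ changes when a closed system $\cC$ becomes an open system $\cO$. With $\Gamma_\IF$ the Legendre transform of $W_\IF\equiv W_\cO-W_\cC$, the answer was the \emph{stationary composition}
\begin{equation}
\Gamma_\cO[\Phi]=\Stat_\Psi\big\{\Gamma_\cC[\Psi]+\Gamma_\IF[\Phi-\Psi]\big\},
\label{eq:old}
\end{equation}
where $\Stat$ means the value at a stationary point. The derivation assumes that the three maps $J\mapsto\delta W_a/\delta J$, $a=\cC,\cO,\IF$, are locally invertible. It singles out the correct stationary point by means of the open system source. Further stationary points, and singular Hessians, are left there as open problems.

The assumption is a real obstruction. The responses of $\cC$ and $\cO$ can be inverted because of inertia: a source changes the acceleration instantly. This term cancels in their difference. We prove that local invertibility then fails in one of the simplest interacting models, a quartic oscillator coupled bilinearly to a harmonic bath.

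We therefore keep the source as a variable and consider
\begin{equation}
\Gamma_\cO[\Phi]=\Stat_{\Psi,\,J}\big\{\Gamma_\cC[\Psi]+W_\IF[J]-J\cdot(\Phi-\Psi)\big\}.
\label{eq:new}
\end{equation}
Whenever $\Gamma_\IF$ exists, eliminating $J$ gives back Eq.~\eqref{eq:old}. The passage between the two expressions is the familiar Lagrangian form of an infimal convolution \cite{Rock}. Our contribution is to prove that problem \eqref{eq:new} is globally well posed. For the models of Sec.~\ref{sec:models}, which include $\phi^4$ theory on a finite lattice and the Caldeira--Leggett double well with a cutoff, we show the following.
\begin{itemize}
\item $\Gamma_\cC$ and $\Gamma_\cO$ exist nonperturbatively. They are single valued and holomorphic around the whole set of physical backgrounds, and they satisfy Eq.~\eqref{eq:new} there.
\item At a physical background, Eq.~\eqref{eq:new} has exactly one stationary point among all complex doubled configurations. No selection rule is needed.
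\item The Hessian at that point has no zero mode, and the point can be computed from $\Gamma_\cC$ and $W_\IF$ by an iteration that converges at any coupling.
\end{itemize}

Several ingredients have precedents. Recovering a source from the second time derivative of an expectation value is the basis of time-dependent density functional theory \cite{RG}, where it has been cast as a fixed point problem \cite{RvL}. Campos et al.\ \cite{Campos} used the Ehrenfest relation in a time-stepping scheme that steers the mean position of closed and open systems. Recent rigorous results cover finite-dimensional systems up to a first singular time \cite{Cances}, and continuum densities for short times \cite{LLO1,LLO2}. These works use one source common to both branches. An SK effective action requires inversion for doubled complex sources, and in the contour Legendre transform this is usually assumed \cite{vL98,vLreview}. We treat the doubled problem for all finite times, for linear sources only; the harder density problem is not addressed. The step that reduces two sources to one is a quantitative form of Veltman's largest time equation \cite{Veltman}. Legendre transforms have also been constructed as formal series \cite{JKM}, including around non-Gaussian theories \cite{KH}. Convergence of the Dyson series for a harmonic bath is known for bounded system operators (see, e.g., Ref.~\cite{LiuLu}); the unbounded case needed here is proved below.

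Section~2 constructs the generating functionals and derives three inequalities from causality and energy balance. Section~3 uses them to build the effective actions and prove the composition law. Section~4 treats quadratic theories, the iteration and the quartic counterexample. We conclude in Sec.~5.

\section{SK Generating Functionals}

\subsection{Closed and open quantum systems}
\label{sec:models}

We set $\hbar$ and all masses to one and fix an arbitrary interval $[0,T]$. A model has coordinates $x=(q,Q)\in\mathbb R^d\times\mathbb R^{N-d}$, momenta $\pi=(p,P)$, and possibly a reservoir. Sources couple to $q$. The environment consists of $Q$ and the reservoir. We call the model \emph{admissible} if it satisfies three conditions.
\begin{itemize}
\item[(A1)] \emph{Confinement.} $H=\frac12|\pi|^2+V(x)$ with $V$ a real polynomial. There are positive integers $m_j$ and $c>0$ such that
\begin{equation}
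V(x)\ge1+c\sum_jx_j^{2m_j},
\label{eq:confine}
\end{equation}
and each monomial of $V$ has weight at most one, where $x_j$ has weight $w_j=1/(2m_j)$. Let $w$ be the largest weight among the $q_j$.

\item[(A2)] \emph{Reservoir.} In its own interaction picture the reservoir couples through $-q\cdot X(t)$, with $X=X^G+X^B$. The two terms act on separate tensor factors, and either may be absent. $X^B(t)$ is self-adjoint, uniformly bounded and strongly continuous. $X^G(t)$ is a Hermitian free Bose field in a centered Gaussian state with continuous two-point function. If $X^G$ is present we require $w\le1/4$ and set $\nu=1/2$. Otherwise $\nu=1$. In both cases $\nu/w\ge2$.

\item[(A3)] \emph{Initial state.} The state is a product of a state of the coordinates $x$ and states of the two reservoir factors. We purify it to a unit vector $\Omega$, write $\av{\,\cdot\,}=\av{\Omega,\,\cdot\,\Omega}$, and require
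\begin{equation}
\|H^k\Omega\|^{1/k}=o(k^{\nu/w}),\qquad k\to\infty .
\label{eq:state}
\end{equation}
\end{itemize}
The potential need not be convex, and $q$ and $Q$ may be initially correlated. The field $X^G$ describes a continuum harmonic bath with finite force variance, and $X^B$ describes, for example, an interacting spin bath. The left side of Eq.~\eqref{eq:state} is $O(1)$ for states of bounded energy and $O(k)$ for Gibbs states, so both are allowed.

A closed system has $N=d$ and $X=0$. All we use about $\cC$ and $\cO$ is that both are admissible, with the same $d$ and the same initial values $\av q$ and $\av p$. Labels are omitted in statements that hold for each model.

\subsection{Multi-time moments}

Unequal sources produce complex mean fields, so the Legendre transform requires complex sources. The evolution is then not unitary, and we control it through a moment bound. For a polynomial $O$ in $x,\pi$, put $O(t)=e^{iHt}Oe^{-iHt}$. A \emph{word} is a product of the \emph{letters} $x_j(t)$, $\pi_j(t)$, $X_j(t)$, taken at arbitrary times in $[0,T]$.

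\stm{Moment bound} For all $r\in\mathbb N$ and $\varepsilon>0$ there is $C$ such that
\begin{equation}
\boxed{\|Y\Omega\|\le C\,\varepsilon^n\,n!}
\label{eq:moment}
\end{equation}
for all $n$ and every word $Y$ with $n$ letters $q$, at most $n$ letters $X$, and at most $r$ further letters of any kind.

\prf The operator $H$ has a complete set of eigenfunctions, which decay exponentially \cite[Ch.~XIII]{RS} and are therefore Schwartz functions by elliptic regularity. We compute on their span and extend the bounds by closure. For $\mu\ge1$ let $\Lambda=H+\mu$, $\gamma=\frac12+\min_jw_j$, and
\[
\alpha(s)=\max_j\|\Lambda^sx_j\Lambda^{-s-w_j}\|,\qquad
\beta(s)=\max_j\|\Lambda^s\pi_j\Lambda^{-s-1/2}\| .
\]
We have $\pi_j^2\le2\Lambda$ and $c\,x_j^{2m_j}\le\Lambda$, and the power $1/m_j$ is operator monotone. Hence $\alpha(0),\beta(0)\le A_0$, with $A_0\ge1$ independent of $\mu$. By the three lines theorem, $\alpha$ and $\beta$ are bounded on $[k,k+1]$ by the larger of their endpoint values.

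The relations $[\Lambda,x_j]=-i\pi_j$ and $[\Lambda,\pi_j]=i\partial_jV$ give
\begin{align}
\alpha(k+1)&\le\alpha(k)+\mu^{-\gamma}\beta(k),\\
\beta(k+1)&\le\beta(k)+C_V\,\mu^{-\gamma}\max\{1,\alpha(k),\alpha(k+1)\}^{\deg V}.
\end{align}
For the second line, take a monomial of $\partial_jV$, whose weight is $v\le1-w_j$. In $\Lambda^k(\partial_jV)\Lambda^{-k-3/2}$ insert powers of $\Lambda$ between its factors. Each factor then costs $\alpha(s)$ for some $s\in[k,k+1]$, and the remaining power obeys $\|\Lambda^{v-3/2}\|\le\mu^{-\gamma}$.

Put $A=2A_0$ and $B=\max\{A,C_VA^{\deg V}\}$. By induction, $\alpha(k),\beta(k)\le A_0+kB\mu^{-\gamma}$ as long as $kB\mu^{-\gamma}\le A_0$. For an integer $K\ge1$ choose $\mu=\mu_K=(KB/A_0)^{1/\gamma}$, which is $o(K^2)$. Then $\alpha,\beta\le A$ on $[0,K]$.

Give $\pi_j$ the weight $1/2$. Since $e^{iHt}$ commutes with $\Lambda$, the same insertion of powers shows that a word $Y_0$ of $l$ letters $x,\pi$ and total weight at most $K$ satisfies
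\begin{equation}
\|Y_0\Omega\|\le A^l\|(H+\mu_K)^K\Omega\|\le A^l\big(\|H^K\Omega\|^{1/K}+\mu_K\big)^K .
\label{eq:word}
\end{equation}
The last step is Minkowski's inequality for the spectral measure of $H$. The bracket is $o(K^{\nu/w})$. With $K=\lceil wn\rceil+r$, the $n$th root of the bound is $o(n^\nu)$. Thus the $x,\pi$ part of $Y$ has norm at most $C\varepsilon^n(n!)^\nu$ for every $\varepsilon>0$.

By Wick's theorem, $l$ letters $X^G$ produce a squared norm at most $C^l(2l-1)!!\le(2C)^l\,l!$. The reservoir part of $Y$ therefore has norm at most $C_1^{n+1}(n!)^{1-\nu}$. The state is a product, so the two bounds multiply. \eop

Applying Eq.~\eqref{eq:word} to the powers of a second Hamiltonian with the same weights shows that condition \eqref{eq:state} does not depend on which one is used. In particular, products of Gibbs states of the uncoupled $q$ and $Q$ systems are allowed.

\subsection{Connected generating functionals}

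Sources belong to $\mathcal X=L^\infty([0,T];\mathbb C^d)$, with norm $\|\cdot\|$, and relations involving them hold for almost every time. For either order of $s$ and $t$ define
\begin{equation}
U_J(t,s)=\sum_{n\ge0}i^n\int_s^t\!dt_1\cdots\int_s^{t_{n-1}}\!\!dt_n\;
[(J+X)\cdot q](t_1)\cdots[(J+X)\cdot q](t_n).
\label{eq:dyson}
\end{equation}
Consider a product of $l$ such propagators and finitely many letters, applied to $\Omega$, with all sources of norm at most $R$. By Eq.~\eqref{eq:moment}, its term of total order $n$ is bounded by $C\,[\varepsilon\,l\,Td\,(1+R)]^n$, with $\varepsilon$ arbitrary. Therefore \emph{every such product is entire in the sources, continuous in the times, and uniformly bounded for bounded sources}. The group law, the evolution equations in $t$ and $s$, and unitarity for real $J$ hold order by order. They may thus be used inside these products.

Write $\bJ=(J_1,J_2)$, $U_b=U_{J_b}$ and $\bJ\cdot\bPhi=\int_0^T(J_1\cdot\Phi_1-J_2\cdot\Phi_2)\,dt$. The SK generating functional, in operator form, is
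\begin{equation}
Z[\bJ]=e^{iW[\bJ]}=\av{U_2(0,T)\,U_1(T,0)} .
\end{equation}
Where $Z\ne0$, the averages on the two branches are
\begin{align}
\av{O(t)}_1&=Z^{-1}\av{U_2(0,T)\,U_1(T,t)\,O(t)\,U_1(t,0)},\\
\av{O(t)}_2&=Z^{-1}\av{U_2(0,t)\,O(t)\,U_2(t,T)\,U_1(T,0)} .
\end{align}
Then $\delta W=\delta\bJ\cdot\bPhi$ with $\Phi_b(t)=\av{q(t)}_b$. Differentiating a branch average in $t$ replaces the polynomial $O$ by $i[H-(J_b+X)\cdot q,\,O]$. Doing so twice for $O=q$ gives
\begin{equation}
\boxed{\ddot\Phi_b=J_b+f_b[\bJ],}\qquad
f_b(t)=\av{F(t)}_b,\qquad F=-\nabla_qV+X .
\label{eq:ehrenfest}
\end{equation}

For equal sources $J_1=J_2=J$, real or complex, $Z=1$. Both branch averages then equal $\av{O_J(t)}$, where $O_J(t)=U_J(0,t)O(t)U_J(t,0)$. In this case we write $\phi[J]$ and $f[J]$ for the mean field and the mean force.

\subsection{Causality and energy balance}

Everything in Sec.~3 follows from Eq.~\eqref{eq:ehrenfest} and the next three properties. In the first two, the sources are complex with norm at most $R$, and $L$ depends only on $R$, $T$ and the model.

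\begin{itemize}
\item \textbf{Backward causality}: wherever $Z\ne0$,
\begin{equation}
\boxed{|f_1(t)-f_2(t)|\le\frac L{|Z|}\int_t^T|J_1-J_2|\,ds .}
\label{eq:backward}
\end{equation}
\emph{Proof.} With $S=U_2(t,T)U_1(T,t)$, the definitions give
\[
Z\,(f_1-f_2)(t)=\av{U_2(0,t)\,[S,F(t)]\,U_1(t,0)} .
\]
Differentiating $U_2(t,s)U_1(s,t)$ in $s$, we find
\[
S=1+i\int_t^Tds\;U_2(t,s)\,(J_1-J_2)(s)\cdot q(s)\,U_1(s,t).
\]
The identity drops out of the commutator. The remaining expectation values are uniformly bounded. \hfill$\square$

\item \textbf{Forward causality}:
\begin{equation}
\boxed{|f[J](t)-f[J'](t)|\le L\int_0^t|J-J'|\,ds .}
\label{eq:forward}
\end{equation}
\emph{Proof.} Varying the two propagators in $F_J(t)$ gives the Kubo formula
\begin{equation}
\delta f[J](t)=\int_0^tds\;i\av{[F_J(t),\,q_J(s)\cdot\delta J(s)]} .
\label{eq:kubo}
\end{equation}
Its kernel is uniformly bounded. Integrate along the segment from $J'$ to $J$. \hfill$\square$

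\item \textbf{Energy balance}: for real $J$ let $E(t)=\max_{s\le t}\av{H_J(s)}\ge1$. There is a constant $\kappa$, \emph{independent of $J$}, such that
\begin{equation}
\boxed{|f[J](t)|\le\kappa E(t),\qquad
E(t)\le\av H+\int_0^t\big(|J|\,|\dot\phi[J]|+\kappa E\big)\,ds .}
\label{eq:energy}
\end{equation}
\emph{Proof.} By (A1), $|q|^2$ and $|\nabla_qV|$ are bounded by a multiple of $V$. The matrix $D_{jk}(t,s)=i[X_j^G(t),X_k^G(s)]$ is a bounded c-number. Differentiating $U_J(0,s)X^G(t)U_J(s,0)$ in $s$ gives
\[
X_J^G(t)=X^G(t)+\int_0^tD(t,s)\,q_J(s)\,ds .
\]
As $X^B$ is bounded, $\|X_J(t)\Omega\|^2\le CE(t)$ with $C$ independent of $J$. This proves the first inequality. For the second, use
\[
\frac d{dt}\av{H_J(t)}=J\cdot\dot\phi[J]+\av{X_J(t)\cdot p_J(t)},
\]
the bound $\|p_J(t)\Omega\|^2\le2E(t)$ and the Cauchy--Schwarz inequality. \hfill$\square$
\end{itemize}

\section{Effective Actions}

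\subsection{Inversion of the source field map}
\label{sec:inversion}

A \emph{physical background} is a pair $\bPhi=(\phi,\phi)$ with $\phi$ real, $\dot\phi$ Lipschitz, $\phi(0)=\av q$ and $\dot\phi(0)=\av p$. It need not solve any equation of motion, and it may be arbitrarily large. Physical backgrounds correspond one to one to real accelerations $\ddot\phi\in\mathcal X$. We associate with $\phi$ the numbers
\begin{equation}
E_\phi=\Big(\av H+\int_0^T|\dot\phi||\ddot\phi|\,dt\Big)\exp\Big(\kappa\int_0^T(1+|\dot\phi|)\,dt\Big),\qquad
R_\phi=\|\ddot\phi\|+\kappa E_\phi+1 .
\label{eq:apriori}
\end{equation}
By Eq.~\eqref{eq:ehrenfest}, the map
\begin{equation}
\mathcal N[\bJ]\equiv(\ddot\Phi_1,\ddot\Phi_2)=(J_1+f_1[\bJ],\;J_2+f_2[\bJ])
\end{equation}
is holomorphic from $\{Z\ne0\}\subset\mathcal X^2$ to $\mathcal X^2$.

\stm{Global inversion} For every physical background, the equation
\begin{equation}
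\boxed{\mathcal N[\bJ]=(\ddot\phi,\ddot\phi)}
\label{eq:inversion}
\end{equation}
has exactly one solution among all complex $\bJ$ with $Z[\bJ]\ne0$. It is of the form $(J,J)$ with $J$ real, $\|J\|\le R_\phi$ and $\phi[J]=\phi$. The derivative $D\mathcal N$ has a bounded inverse there.

\prf \emph{Uniqueness.} Subtracting the two components gives $J_1-J_2=-(f_1-f_2)$. By Eq.~\eqref{eq:backward},
\[
|J_1-J_2|(t)\le\frac L{|Z|}\int_t^T|J_1-J_2|\,ds .
\]
Gronwall's lemma, run backward from $T$, gives $J_1=J_2$, however large $L/|Z|$ is. Equation~\eqref{eq:inversion} thus reduces to
\begin{equation}
J=\ddot\phi-f[J].
\label{eq:volterra}
\end{equation}
Two complex solutions of this equation coincide, by Eq.~\eqref{eq:forward} and Gronwall's lemma run forward from $0$.

\emph{Existence.} Let $\Pi_R$ be the nearest point projection of $\mathbb R^d$ onto the ball of radius $R=R_\phi$, applied at each time. It does not increase distances. The map $J\mapsto\Pi_R(\ddot\phi-f[J])$ preserves the real sources of norm at most $R$. By Eq.~\eqref{eq:forward}, its $n$th iterate has Lipschitz constant at most $(LT)^n/n!$, so the map has a fixed point $J$.

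We show that the projection is inactive at this point. The function $|f[J](t)|$ is continuous and is at most $\kappa E_\phi$ at $t=0$. Suppose it first reaches $\kappa E_\phi+1$ at a time $t_*\le T$. On $[0,t_*]$ we have $|\ddot\phi-f[J]|\le R$, so Eq.~\eqref{eq:volterra} holds and $\phi[J]=\phi$. On that interval Eq.~\eqref{eq:energy} gives
\[
E(t)\le\av H+\int_0^t\big(|\dot\phi||\ddot\phi|+\kappa(1+|\dot\phi|)E\big)\,ds .
\]
Hence $E(t_*)\le E_\phi$ and $|f[J](t_*)|\le\kappa E_\phi$, a contradiction. So $J$ solves Eq.~\eqref{eq:volterra} on all of $[0,T]$.

\emph{Derivative.} Put $h_-=\delta J_1-\delta J_2$ and $h=\delta J_2$. At $(J,J)$, Eqs.~\eqref{eq:backward} and \eqref{eq:forward} give
\begin{equation}
\delta(\ddot\Phi_1-\ddot\Phi_2)=(1+K_>)h_-,\qquad
\delta\ddot\Phi_2=(1+K_<)h+K_0h_- .
\end{equation}
Here $K_0$ is bounded, $|K_>h_-|(t)\le L\int_t^T|h_-|$ and $|K_<h|(t)\le L\int_0^t|h|$. The $n$th powers of $K_>$ and $K_<$ have norm at most $(LT)^n/n!$. Both diagonal blocks of this triangular system are thus inverted by their Neumann series. \eop

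Applying the statement on $[0,t]$ shows that $J$ up to time $t$ depends only on $\phi$ up to time $t$.

\subsection{Legendre transformation}
\label{sec:legendre}

Call an open set $\mathcal U\subset\{Z\ne0\}$ \emph{regular} if $\log Z$ has a holomorphic determination on it and $\mathcal N$ maps it biholomorphically onto an open set. Then $\mathcal M=\bPhi[\mathcal U]$ is a complex manifold with coordinates $\ddot\bPhi$. On $\mathcal M$ the $4d$ numbers $\Phi_b(0),\dot\Phi_b(0)$ are functions of $\ddot\bPhi$. These relations are the SK boundary conditions imposed by the initial state and the final trace.

Each $\bPhi\in\mathcal M$ has a single source $\bJ[\bPhi]\in\mathcal U$. This defines a holomorphic \emph{sheet} of the effective action,
\begin{equation}
\Gamma[\bPhi]=W[\bJ[\bPhi]]-\bJ[\bPhi]\cdot\bPhi,\qquad
\delta\Gamma=-\bJ[\bPhi]\cdot\delta\bPhi .
\label{eq:legendre}
\end{equation}
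Variations along $\mathcal M$ suffice to determine the source. Indeed, the Hessian $\mathbb G=\delta\bPhi/\delta\bJ$ of $W$ is symmetric, and it is injective because $\partial_t^2\mathbb G=D\mathcal N$. Its range is the tangent space of $\mathcal M$. Therefore
\begin{equation}
\bh\cdot\delta\bPhi=0\ \text{ for all tangent }\delta\bPhi
\quad\Longrightarrow\quad\mathbb G\bh=0
\quad\Longrightarrow\quad\bh=0 .
\label{eq:separate}
\end{equation}

\stm{Physical sheet} There is one regular set containing all real equal sources. Hence $\Gamma$ is single valued and holomorphic on a manifold containing all physical backgrounds.

\prf By Sec.~\ref{sec:inversion} and the holomorphic inverse function theorem, each point $(u,u)$ with $u$ real is the center of a ball on which $\mathcal N$ has a holomorphic inverse with open image. Shrink the balls so that $|Z-1|<1$ on the images, and use the principal logarithm.

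If two balls meet, their intersection contains a point of the segment joining their centers. This point is again real with equal components, so the two inverses agree there by uniqueness. They agree nearby because $\mathcal N$ is locally injective. They then agree on the whole convex intersection by analytic continuation. The local inverses thus define a single holomorphic inverse, whose image is the required set. \eop

We denote these sets for the two models by $\mathcal U_\cC$ and $\mathcal U_\cO$. On physical backgrounds $\Gamma$ itself vanishes. The equation of motion and the 1PI vertices are its derivatives, which is why a full neighborhood is needed.

\subsection{Global composition}
\label{sec:composition}

Introduce the auxiliary functional
\begin{equation}
\mathcal F[\bPhi;\bPsi,\bJ]=\Gamma_\cC[\bPsi]+W_\IF[\bJ]-\bJ\cdot(\bPhi-\bPsi).
\end{equation}
Here $\bPsi$ may lie on \emph{any} sheet of $\Gamma_\cC$, and $\bJ$ is \emph{any} complex source with $Z_\cC Z_\cO\ne0$. Nothing is assumed about the map $\bPhi_\IF[\bJ]=\bPhi_\cO[\bJ]-\bPhi_\cC[\bJ]$. We can now state the main result.

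\stm{Composition theorem} Let $\cC$ and $\cO$ be as in Sec.~\ref{sec:models}, and let $T<\infty$.
\begin{itemize}
\item[(i)] For every physical background $\bPhi$, the functional $\mathcal F$ has exactly one stationary point $(\bPsi_\star,\bJ_\star)$. It is real, equal on the two branches, and causal in $\phi$.
\item[(ii)] The Hessian of $\mathcal F$ in $(\bPsi,\bJ)$ has no zero mode at this point.
\item[(iii)] The stationary point extends holomorphically to an open subset of $\mathcal M_\cO$ containing all physical backgrounds. On this set
\begin{equation}
\boxed{\Gamma_\cO[\bPhi]=\Stat_{\bPsi,\,\bJ}\big\{\Gamma_\cC[\bPsi]+W_\IF[\bJ]-\bJ\cdot(\bPhi-\bPsi)\big\}
\equiv(\Gamma_\cC\triangleleft W_\IF)[\bPhi].}
\label{eq:main}
\end{equation}
\end{itemize}

\prf The variation in $\bPsi$ is $(\bJ-\bJ_\cC[\bPsi])\cdot\delta\bPsi$. By Eq.~\eqref{eq:separate} it vanishes exactly when $\bJ=\bJ_\cC[\bPsi]$, and then $\bPsi=\bPhi_\cC[\bJ]$. The variation in $\bJ$ vanishes exactly when $\bPhi_\IF[\bJ]=\bPhi-\bPsi$. Every stationary point, on every sheet, therefore satisfies
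\begin{equation}
\bPhi_\cO[\bJ]=\bPhi,\qquad\bPsi=\bPhi_\cC[\bJ].
\label{eq:stationary}
\end{equation}
Conversely, a solution of Eq.~\eqref{eq:stationary} with $\bJ\in\mathcal U_\cC$ is stationary. For physical $\bPhi$, Sec.~\ref{sec:inversion} applied to $\cO$ gives exactly one solution. Its source is real, equal on the two branches and causal, and so it lies in $\mathcal U_\cC$. This proves (i).

For (ii), use the coordinate $\bI=\bJ_\cC[\bPsi]$, in which
\[
\mathcal F=W_\cO[\bJ]-\bJ\cdot\bPhi-\big\{W_\cC[\bJ]-W_\cC[\bI]-(\bJ-\bI)\cdot\bPhi_\cC[\bI]\big\}.
\]
At $\bI=\bJ=\bJ_\star$ the second variation is
\begin{equation}
\delta^2\mathcal F=\delta\bJ\cdot\mathbb G_\cO\,\delta\bJ-(\delta\bJ-\delta\bI)\cdot\mathbb G_\cC\,(\delta\bJ-\delta\bI).
\end{equation}
It is block diagonal in $\delta\bJ$ and $\delta\bJ-\delta\bI$, and both blocks are injective.

For (iii), take $\bPhi$ in the open set $\bPhi_\cO[\mathcal U_\cC\cap\mathcal U_\cO]$, which contains all physical backgrounds. Then $\bJ_\star=\bJ_\cO[\bPhi]$ and $\bPsi_\star=\bPhi_\cC[\bJ_\star]$ are holomorphic and solve Eq.~\eqref{eq:stationary}. The braces above vanish there, leaving $\mathcal F=W_\cO[\bJ_\star]-\bJ_\star\cdot\bPhi=\Gamma_\cO[\bPhi]$. \eop

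\subsubsection{Algebraic properties}

The theorem applies to any ordered pair of admissible models with the same $d$ and initial means. For three such models, labeled $0,1,2$, put $W_{ab}=W_a-W_b$. Near the physical backgrounds we have:
\begin{itemize}
\item \textbf{Successive environments}:
$(\Gamma_0\triangleleft W_{10})\triangleleft W_{21}=\Gamma_0\triangleleft(W_{10}+W_{21})$.
\item \textbf{Neutral element and inverse}:
$\Gamma_\cC\triangleleft0=\Gamma_\cC$ and $\Gamma_\cO\triangleleft(-W_\IF)=\Gamma_\cC$.
\end{itemize}
\emph{Proof.} By Eq.~\eqref{eq:main}, both sides of the first identity equal $\Gamma_2$. The other two are Eq.~\eqref{eq:main} for the pairs $(\cC,\cC)$ and $(\cO,\cC)$. \eop

Associativity in Ref.~\cite{Comelli} requires compatible choices of stationary points. Here compatibility follows from (i). The decoupled case $W_\IF=0$, where the influence Legendre map is constant, is also covered.

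\subsubsection{Consequences for the stationary composition}

The stationarity condition of Eq.~\eqref{eq:old} is the source-matching equation of Ref.~\cite{Comelli},
\begin{equation}
\bJ_\cC[\bPsi]=\bJ_\IF[\bPhi-\bPsi],
\label{eq:matching}
\end{equation}
where $\bJ_\IF$ is a local inverse of $\bPhi_\IF$.

\stm{Absence of branching} At a physical background, Eq.~\eqref{eq:matching} has at most one solution, over all choices of local inverses. If these inverses are differentiable, the Hessian $\mathcal H_\star=\Gamma_\cC''+\Gamma_\IF''$ has no zero mode at that solution.

\prf The common source in Eq.~\eqref{eq:matching} satisfies Eq.~\eqref{eq:stationary}, so $\bPsi=\bPsi_\star$. If $\mathcal H_\star\delta\bPsi=0$, put $\bh=D\bJ_\cC\,\delta\bPsi=-D\bJ_\IF\,\delta\bPsi$. Then $\mathbb G_\cC\bh=\delta\bPsi$ and $(\mathbb G_\cO-\mathbb G_\cC)\bh=-\delta\bPsi$. Adding gives $\mathbb G_\cO\bh=0$, hence $\bh=0$ and $\delta\bPsi=0$. \eop

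This settles the two open problems mentioned in the Introduction, for physical backgrounds of admissible models.

\section{Linear and nonlinear realizations}

\subsection{Quadratic effective actions}

For quadratic models in centered Gaussian states, $W_a=\frac12\bJ\cdot\mathbb G_a\bJ$. Then $\Gamma_\cC=\frac12\bPsi\cdot\mathbb A\bPsi$ with $\mathbb A=-\mathbb G_\cC^{-1}$, and $W_\IF=\frac12\bJ\cdot\mathbb D\bJ$ with $\mathbb D=\mathbb G_\cO-\mathbb G_\cC$. Stationarity gives $\bJ=-\mathbb A\bPsi$ and $(1-\mathbb D\mathbb A)\bPsi=\bPhi$, so
\begin{equation}
\Gamma_\cO[\bPhi]=\tfrac12\,\bPhi\cdot\mathbb A\,(1-\mathbb D\mathbb A)^{-1}\bPhi .
\label{eq:quadratic}
\end{equation}
The operator $1-\mathbb D\mathbb A=\mathbb G_\cO\mathbb G_\cC^{-1}$ is always a bijection between the ranges of $\mathbb G_\cC$ and $\mathbb G_\cO$. If $\mathbb B=-\mathbb D^{-1}$ exists, the kernel in Eq.~\eqref{eq:quadratic} is the parallel sum $(\mathbb A^{-1}+\mathbb B^{-1})^{-1}$ \cite{AD} found in Ref.~\cite{Comelli}.

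Often $\mathbb B$ does not exist. Let $d\ge2$ and $\nabla V_\cC=Mq$, and couple a harmonic environment to $q_1$ only. Take any smooth $\xi$ with $\xi_1\equiv0$ and $\xi(0)=\dot\xi(0)=0$. Adding $\ddot\xi+M\xi$ to the source shifts both $\phi_\cC$ and $\phi_\cO$ by $\xi$, so $\mathbb D$ has an infinite-dimensional null space. Equation~\eqref{eq:quadratic} is unaffected.

\subsection{Computational perspective}

The stationary point can be found without inverting either the open or the influence map. Let $J_\cC[\psi]$ be the source of the physical background $(\psi,\psi)$ in the closed system, which is minus the gradient of $\Gamma_\cC$. Let $R=R_\phi$ be the number \eqref{eq:apriori} for the open model. Starting from $J^{(0)}=0$, define
\begin{equation}
\psi^{(n)}=\phi-\phi_\IF[J^{(n)}],\qquad J^{(n+1)}=\Pi_R\,J_\cC[\psi^{(n)}].
\end{equation}

\stm{Convergence} For every physical background there is a constant $C$ such that
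\begin{equation}
\boxed{\|J^{(n)}-J_\star\|\le R\,\frac{(CT)^n}{n!}.}
\end{equation}

\prf The initial means of the two models agree, so each $\psi^{(n)}$ is physical. Moreover $\ddot\psi^{(n)}=\ddot\phi-f_\cO[J^{(n)}]+f_\cC[J^{(n)}]$ is bounded uniformly in $n$. By Eq.~\eqref{eq:apriori}, so is $J_\cC[\psi^{(n)}]$. One constant $L$ therefore serves in Eq.~\eqref{eq:forward} for both models and all the sources involved.

Put $e_n=|J^{(n)}-J_\star|$ and $\tilde e_n=|J_\cC[\psi^{(n)}]-J_\star|$. Equation~\eqref{eq:volterra} for $\cC$, applied to $\psi^{(n)}$ and to $\psi_\star$, gives
\[
\tilde e_n(t)\le2L\int_0^te_n\,ds+L\int_0^t\tilde e_n\,ds .
\]
Since $\Pi_RJ_\star=J_\star$, Gronwall's lemma yields $e_{n+1}(t)\le\tilde e_n(t)\le2Le^{LT}\int_0^te_n\,ds$. Iterate from $e_0\le R$. \eop

\subsection{A quartic oscillator in a harmonic bath}
\label{sec:quartic}

The degeneracy of Sec.~4.1 came from coordinates that do not couple to the environment. With interactions, invertibility fails even for a single, fully coupled coordinate. Take $d=1$, $X=0$ and, up to additive constants,
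\begin{equation}
V_\cC=\frac{\omega_0^2}2q^2+\frac\lambda4q^4,\qquad
V_\cO=V_\cC+\frac12\sum_\ell\omega_\ell^2Q_\ell^2-qY,\qquad Y=\sum_\ell g_\ell Q_\ell .
\label{eq:model}
\end{equation}
Here $\lambda>0$, $\omega_\ell>0$, $g\ne0$, and $\omega_0^2$ has either sign. The coupling is purely bilinear, with no mass counterterm. The closed system starts in $\rho_\cC$ and the open one in $\rho_\cC\otimes\rho_E$, with $\av{Q_\ell}=\av{P_\ell}=0$. Both states satisfy (A3); thermal states are an example. For a real source define
\begin{equation}
\Delta[J](t)=3\lambda\big(\av{q_J^2(t)}_\cO-\av{q_J^2(t)}_\cC\big).
\end{equation}

\stm{Failure of local invertibility} Suppose that $\Delta[J](t)>0$ for $0<t\le T$. Then every neighborhood of $J$ contains uncountably many real sources $J'$ with
\begin{equation}
\boxed{\phi_\IF[J']=\phi_\IF[J].}
\label{eq:failure}
\end{equation}
For every $R$ there is $T_0>0$ such that, if $T\le T_0$, the hypothesis holds for all real $J$ with $\|J\|\le R$.

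\medskip
In particular this includes $J=0$. The inverse $\bJ_\IF$ in Eq.~\eqref{eq:matching} then does not exist on any neighborhood of the source, whereas Eq.~\eqref{eq:main} holds.

\prf \emph{Step 1: the linearized map.} Write $\delta J=\ddot\xi$ with $\xi(0)=\dot\xi(0)=0$, and integrate by parts twice in Eq.~\eqref{eq:kubo}. Using $\dot q_J=p_J$, $\dot p_J=F_J+J$, $[F,q]=0$ and $i[F,p]=\partial_q^2V$, we get
\[
\delta f(t)=-\av{(\partial_q^2V)_J(t)}\,\xi(t)+\int_0^ti\av{[F_J(t),F_J(s)]}\,\xi(s)\,ds .
\]
Let $\Sigma(t,s)$ be the open minus the closed value of the real kernel $i\av{[F_J(t),F_J(s)]}$. Since $\ddot\phi_\IF=f_\cO-f_\cC$,
\begin{equation}
\delta\ddot\phi_\IF(t)=-\Delta(t)\,\xi(t)+\int_0^t\Sigma(t,s)\,\xi(s)\,ds .
\label{eq:third}
\end{equation}
As $\Delta(0)=0$, this is a Volterra operator of the third kind. Such operators can have null vectors \cite{Brunner}, and we shall construct one.

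\emph{Step 2: the coefficients.} Let $\mathcal L_t=i[H-J(t)q,\,\cdot\,]$. Integrating the Heisenberg equation five times gives, uniformly for bounded sources,
\[
\av{q_J^2(t)}=\sum_{n=0}^4\int_{t>t_1>\dots>t_n>0}\av{\mathcal L_{t_n}\cdots\mathcal L_{t_1}q^2}\,dt_1\cdots dt_n+O(t^5).
\]
The open and closed operators $\mathcal L_{t_n}\cdots\mathcal L_{t_1}q^2$ agree for $n=0,1$. For $n=2,3,4$ their differences are, respectively,
\[
2qY,\qquad 6pY+2q\,g\cdot P,\qquad 6Y^2+2|g|^2q^2+(\text{terms linear in }Q,P).
\]
Terms linear in $Q,P$ have zero mean in the initial state. Hence
\begin{equation}
\Delta(t)=c_0t^4+O(t^5),\qquad c_0=\frac\lambda4\big(3\av{Y^2}+|g|^2\av{q^2}\big)>0 .
\label{eq:short}
\end{equation}
This proves the assertion about $T_0$.

Next, $\Sigma(t,t)=0$. From $[[H,F],F]=-|\nabla F|^2$ and $|\nabla F_\cO|^2=|\nabla F_\cC|^2+|g|^2$ we obtain $\partial_t\Sigma(0,0)=|g|^2$, where $\partial_t$ acts on the first argument. The Heisenberg equation shows that $\Delta$, $\Sigma$ and their derivatives up to second order are bounded, uniformly for bounded sources.

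Now fix $J$ as in the statement. There are positive constants $\eta,\sigma,c_1,c_2$ and $\tau\le T$ such that, for all real sources within distance $\eta$ of $J$,
\begin{equation}
c_1t^4\le\Delta(t)\le c_2t^4\quad(0\le t\le T),\qquad
\partial_t\Sigma(t,s)\ge\sigma\quad(0\le s\le t\le\tau).
\label{eq:coeff}
\end{equation}
Near $t=0$ this follows from the preceding estimates. Away from $t=0$, the lower bound on $\Delta$ follows from the hypothesis and continuity in the source.

\emph{Step 3: a null vector.} Consider any pair $\Delta,\Sigma$ that satisfies Eq.~\eqref{eq:coeff}, the derivative bounds and $\Sigma(t,t)=0$. We claim that
\begin{equation}
\Delta(t)\,\xi(t)=\int_0^t\Sigma(t,s)\,\xi(s)\,ds
\label{eq:null}
\end{equation}
has a real solution with $\xi(0)=\dot\xi(0)=0$, $\xi(\tau)=1$ and $\|\ddot\xi\|\le M_0$, where $M_0$ depends only on the constants in those bounds.

For $0<\epsilon<\tau/2$, let $u_\epsilon$ vanish on $[0,\epsilon]$ and solve on $[\epsilon,\tau]$ the regular Volterra equation
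\[
u_\epsilon(t)=\theta_\epsilon\,(t-\epsilon)+\int_\epsilon^t\Sigma(t,s)\,\frac{u_\epsilon(s)}{\Delta(s)}\,ds .
\]
Choose the constant $\theta_\epsilon>0$ so that $u_\epsilon(\tau)=1$. Since $\Sigma\ge\sigma(t-s)$ and $\partial_t\Sigma>0$, the function $u_\epsilon$ is nonnegative and nondecreasing. For $0<t\le\tau/2$,
\[
u_\epsilon(2t)\ge u_\epsilon(t)\int_t^{2t}\frac{\sigma\,(2t-s)}{c_2\,(2t)^4}\,ds=\frac{\sigma}{32\,c_2\,t^2}\,u_\epsilon(t).
\]
Iterating and using $u_\epsilon\le1$ gives $u_\epsilon(t)\le C_nt^n$ for every $n$, uniformly in $\epsilon$. Thus $\theta_\epsilon\epsilon\le u_\epsilon(2\epsilon)\le4C_2\epsilon^2$, so $\theta_\epsilon\to0$. The functions $u_\epsilon/\Delta$, and with them $\dot u_\epsilon$, are uniformly bounded.

By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a function $u$ with
\[
u(t)=\int_0^t\Sigma(t,s)\,\frac{u(s)}{\Delta(s)}\,ds,\qquad u(\tau)=1,\qquad0\le u(t)\le C_nt^n .
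\]
The equation is regular on $[\tau,T]$, so $u$ extends to that interval with a bound given by Gronwall's lemma. Differentiating the equation twice shows that $\dot u$ and $\ddot u$ are also $O(t^n)$ for every $n$. Then $\xi=\Delta(\tau)\,u/\Delta$ has the claimed properties.

\emph{Step 4: the nonlinear map.} For $0<\delta\le\eta/M_0$, let $\mathcal K$ be the set of real $\xi$ with Lipschitz derivative such that
\[
\xi(0)=\dot\xi(0)=0,\qquad\xi(\tau)=\delta,\qquad\|\ddot\xi\|\le M_0\delta .
\]
It is convex, compact in $C^1[0,T]$, and nonempty by Step~3. For $\xi\in\mathcal K$, let $\Delta_\xi$ and $\Sigma_\xi$ be the averages of $\Delta[J+z\ddot\xi]$ and $\Sigma[J+z\ddot\xi]$ over $z\in[0,1]$. Averaging preserves the hypotheses of Step~3. Hence the set $\mathcal S(\xi)\subset\mathcal K$ of solutions of Eq.~\eqref{eq:null} with these coefficients is nonempty and convex.

The map $\mathcal S$ has a closed graph. Indeed, if $\xi_k\to\xi$ in $\mathcal K$, then $\ddot\xi_k\to\ddot\xi$ weak-$*$ in $L^\infty$. Each term of the Dyson series for $\Delta(t)$ or $\Sigma(t,s)$ integrates a product of sources against a fixed bounded kernel. Such terms converge, because product functions span a dense subspace of $L^1([0,T]^n)$. The series converge uniformly, so $\Delta_{\xi_k}$ and $\Sigma_{\xi_k}$ converge pointwise and boundedly. We may therefore pass to the limit in Eq.~\eqref{eq:null}.

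The Fan--Glicksberg theorem \cite{Fan,Glicksberg} states that a set-valued self-map of a nonempty compact convex subset of a locally convex Hausdorff space has a fixed point if its graph is closed and its values are nonempty and convex. So there is $\xi\in\mathcal S(\xi)$. Integrating Eq.~\eqref{eq:third} from $J$ to $J'=J+\ddot\xi$ gives
\[
\ddot\phi_\IF[J']-\ddot\phi_\IF[J]=-\Delta_\xi\,\xi+\int_0^t\Sigma_\xi\,\xi\,ds=0 .
\]
Both fields have zero initial value and velocity, so Eq.~\eqref{eq:failure} follows. Finally $\|J'-J\|\le M_0\delta$, and different values of $\delta=\xi(\tau)$ give different sources. \eop

As an illustration only, keep the leading terms $\Delta=c_0t^4$ and $\Sigma=|g|^2(t-s)$. Then $u=t\exp[-|g|/(\sqrt{c_0}\,t)]$. Since $c_0\propto\lambda$, this null vector has no expansion in powers of $\lambda$, which suggests why the obstruction is absent from the quadratic theory of a single coordinate.

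\section{Conclusion}

We have proved that the effective action of an open system follows from that of the closed system by
\[
\Gamma_\cO=\Gamma_\cC\triangleleft W_\IF ,
\]
around every physical background of an admissible pair of models and for every finite time. Causality, used once backward and once forward in time, makes the stationary point unique among all complex configurations. Energy balance makes it exist. The stationary composition of Ref.~\cite{Comelli} is recovered whenever $W_\IF$ has an invertible Legendre map, and the quartic oscillator shows that this need not be the case.

Our bounds are not uniform in $T$ or in the number of coordinates, so continuum field theory and infinite volume are not covered. For $\Phi_1\ne\Phi_2$ we have constructed the physical sheet near the physical backgrounds, but we have not excluded other sheets. Within the admissible class, the multibranch structure that Ref.~\cite{Comelli} associates with phase transitions cannot occur on a physical background, even for a double well. How it emerges at infinite time or volume is a natural next question. Another is whether the same two-step causality argument applies to the bilocal sources of the two-particle irreducible effective action.

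\end{document}
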